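# A short proof of the Hilbert–Schmidt criterion for quasi-free isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Morsella characterized the symplectic maps between standard subspaces that induce isomorphisms of second quantization algebras. They deduced this from the Araki–Yamagami theorem. We give a short direct proof. Necessity follows by comparing means and variances of quadratic observables. Sufficiency follows from an explicit formula that extends the given map to a symplectic Hilbert–Schmidt perturbation of the identity. The proof uses no purification, central decomposition or earlier equivalence criterion. A short supplement recovers the Araki–Yamagami theorem itself.

## 1. Introduction

### The theorem

Let $H$ be a complex Hilbert space, with inner product linear in the second variable. Let $e^H$ be its symmetric Fock space, $e^x=\bigoplus_n x^{\otimes n}/\sqrt{n!}$, and $\Omega=e^0$. The Weyl unitaries satisfy
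$$
W(x)\Omega=e^{-\|x\|^2/4}\,e^{ix/\sqrt2},\qquad W(x)W(y)=e^{-\frac i2\operatorname{Im}\langle x,y\rangle}W(x+y).\tag{1}
$$
For a closed real subspace $K\subset H$, put $A(K)=\{W(h):h\in K\}''$.

The subspace $K$ is *standard* if $K\cap iK=\{0\}$ and $K+iK$ is dense. In that case $s(h+ik)=h-ik$ defines a closed operator, and $K+iK$ is a Hilbert space in the graph inner product of $s$. Put
$$\delta=s^*s,\qquad R=i(\delta-1)(\delta+1)^{-1}.$$

A *symplectomorphism* $Q:K_1\to K_2$ is a real-linear bijection preserving $\operatorname{Im}\langle\cdot,\cdot\rangle$. If $Q$ is bounded, $Q^\dagger$ is its adjoint for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Both maps are extended complex-linearly.

**Theorem 1** (the main theorem of [CM]). *Let $K_1,K_2\subset H$ be standard subspaces and $Q:K_1\to K_2$ a symplectomorphism. There is an isomorphism of von Neumann algebras $\phi:A(K_1)\to A(K_2)$ with $\phi(W(h))=W(Qh)$ for all $h\in K_1$ if and only if*

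1. *$Q$ is bounded, and*
2. *$(1+iR_1)^{1/2}-(iR_1+Q^\dagger Q)^{1/2}$ is Hilbert–Schmidt on $K_1+iK_1$.*

Neither factoriality nor separability is assumed.

### Previous proofs

The proof in [CM] translates the statement into the quasi-equivalence theorem of Araki and Yamagami [AY], which contains all the difficulty. That paper has 56 pages. It passes to a doubled system and builds on Shale's theorem for pure states [Sh], on [AS, Ar2], and on Segal's work on Gaussian measures. Factorial cases had been treated by Araki [Ar2], Van Daele [VD] and Holevo. Longo [Lo] derives a related criterion for factorial standard subspaces from modular theory and Shale's theorem.

The simplest general proof I know of is the 2026 proof of Caminiti, Capeccia and Sorce [CCS]. It has five parts:

- a reduction to canonical purifications;
- a criterion for pure states;
- a criterion for abelian algebras;
- a splitting of the purified problem into a pure and an abelian part;
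- a translation of the conditions on the purifications into the square-root condition.

That paper is written pedagogically, and it also treats one-sided normality, which is not considered here.

### What is new

The contribution is the proof, which replaces this chain of reductions with two direct arguments.

- **Necessity.** An isomorphism forces an inequality between means and variances, (4) below. One choice of test operator in (4) gives the square-root condition.
- **Sufficiency.** In suitable coordinates, the triangular formula (5) extends $Q$ to a symplectic automorphism of the whole one-particle space. This automorphism is visibly a Hilbert–Schmidt perturbation of the identity.

The centre of $A(K_1)$ plays no role, so there are no cases to distinguish. The modular operator appears only in decoding the notation $R_1$. Of Shale's theorem we need only the constructive half, and we include its proof.

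Several ingredients are classical. Separating Gaussian laws by quadratic statistics is familiar from the Feldman–Hájek dichotomy [Fe, Ha]. The equation $YZ+ZY=X$ in Lemma 3 is of the kind that defines Helstrom's symmetric logarithmic derivative. The square-root coordinates (3) are standard; see [CS, §2]. Formula (5) is an explicit extension in the spirit of Witt's theorem. Lemma 4 is due to Shale, and we prove it by an infinite product argument in the style of Kakutani [Ka].

## 2. Preliminaries

We use elementary operator theory, the automatic normality of $*$-isomorphisms of von Neumann algebras, and three basic facts about Fock space.

**(F1)** The map $x\mapsto W(x)$ is strongly continuous, and the Weyl operators act irreducibly on $e^H$ [BR, Prop. 5.2.4].

**(F2)** A unitary $V:H\to H'$ induces a unitary $\Gamma(V)$ with $\Gamma(V)W(x)\Gamma(V)^*=W(Vx)$. Also $e^{H\oplus H'}=e^H\otimes e^{H'}$, and the vacuum and Weyl operators factor accordingly. Finally $e^{\mathbb C}=L^2(\mathbb R)$, with $\Omega(t)=\pi^{-1/4}e^{-t^2/2}$ and $W(\alpha+i\beta)=e^{i(\alpha q+\beta p)}$, where $q,p$ are position and momentum.

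**(F3)** If $K\cap iK=\{0\}$, then $A(K)'\Omega$ is dense [Ar1]. Indeed, let $K'$ be the real orthogonal complement of $iK$. Then $W(K')\subset A(K)'$, and $K'+iK'$ is dense in $H$. By differentiation, the closed span of $W(K')\Omega$ contains all $y^{\otimes n}$ with $y\in K'$. These vectors are total by polarization.

### Notation

Write $K=K_1$ and $E=K+iK$. Give $E$ the inner product $(\cdot,\cdot)$ that extends $\operatorname{Re}\langle\cdot,\cdot\rangle|_K$ sesquilinearly. This is half the graph inner product:
$$2(x,y)=\langle x,y\rangle+\langle s_1y,s_1x\rangle=\langle x,y\rangle+\langle\delta_1^{1/2}x,\delta_1^{1/2}y\rangle .$$
Adjoints, square roots and traces on $E$ refer to $(\cdot,\cdot)$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For $z=h+ik$ with $h,k\in K$, put $\bar z=h-ik$.

Suppose $Q$ is bounded. Let $Q_1:E\to H$ be the inclusion, let $Q_2=Q:E\to H$, and put
$$S_1=1+iR_1,\qquad S_2=iR_1+Q^\dagger Q,\qquad D=S_2-S_1=Q^\dagger Q-1 .$$
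Then
$$(x,S_jy)=\langle Q_jx,Q_jy\rangle\qquad(x,y\in E,\ j=1,2).\tag{2}$$
For $j=1$ this holds because $S_1=2(1+\delta_1)^{-1}$. For $j=2$ it suffices to take $h,k\in K$. Then $(h,Dk)=\langle Qh,Qk\rangle-\langle h,k\rangle$, since the imaginary parts on the right cancel.

Thus $S_j$ is bounded and positive. It is injective because $K_j\cap iK_j=\{0\}$. Put $T_j=S_j^{1/2}$. Both $Q_j$ and $T_j$ have dense range, so by (2) there are unitaries
$$V_j:H\to E,\qquad V_jQ_jx=T_jx .\tag{3}$$
Condition 2 of Theorem 1 says that $T_2-T_1$ is Hilbert–Schmidt.

## 3. Necessity

For a state $\omega_j$ and self-adjoint $x$, write $\sigma_j(x)=\omega_j\big((x-\omega_j(x))^2\big)^{1/2}$ for the standard deviation.

**Lemma 2.** *Let $\mathcal M$ be a von Neumann algebra and $\Omega$ a unit vector with $\mathcal M'\Omega$ dense. Let $\omega_1=\langle\Omega,\cdot\,\Omega\rangle$ and let $\omega_2$ be a normal state on $\mathcal M$. There is a constant $C_0$ such that*
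$$|\omega_2(x)-\omega_1(x)|\le C_0\big(\sigma_1(x)+\sigma_2(x)\big)\qquad\text{for all }x=x^*\in\mathcal M .$$

*Proof.* Suppose not. After rescaling and adding constants, we obtain self-adjoint $x_n$ with $\omega_1(x_n)=0$, $\omega_2(x_n)=\pi$ and $\sigma_j(x_n)\to0$. Put $u_n=e^{ix_n}$. Since $|e^{ia}-e^{ib}|\le|a-b|$ for real $a,b$,
$$\|(u_n-1)\Omega\|\le\sigma_1(x_n)\to0,\qquad|\omega_2(u_n)+1|\le\sigma_2(x_n)\to0 .$$
The first estimate gives $u_n\to1$ on $\mathcal M'\Omega$, hence strongly. So $\omega_2(u_n)\to1$, contradicting the second estimate. ∎

**Lemma 3.** *Let $S_1,S_2$ be bounded positive operators on a Hilbert space, at least one of them injective. Suppose that every self-adjoint finite-rank $Z$ satisfies*
$$\big|\operatorname{tr}\big(Z(S_2-S_1)\big)\big|\le C\sum_{j=1,2}\big(\operatorname{tr}ZS_jZ\big)^{1/2}.\tag{4}$$
*Then $\|S_2^{1/2}-S_1^{1/2}\|_2\le3C$.*

*Proof.* First let the dimension be finite. Put $T_j=S_j^{1/2}$, $X=T_2-T_1$ and $Y=T_2+T_1$. In an orthonormal eigenbasis of $Y$, with eigenvalues $y_m>0$, define
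$$Z_{mn}=\frac{X_{mn}}{y_m+y_n}.$$
Then $Z=Z^*$ and $YZ+ZY=X$. Comparing entries gives $\|YZ\|_2\le\|X\|_2$.

If $Zv=\zeta v$, then $2\zeta(v,Yv)=(v,Xv)$. Since $-Y\le X\le Y$, this gives $\|Z\|\le\frac12$. Hence
$$(\operatorname{tr}ZS_jZ)^{1/2}=\|T_jZ\|_2=\tfrac12\|(Y\pm X)Z\|_2\le\tfrac34\|X\|_2 .$$
On the other hand $S_2-S_1=\frac12(XY+YX)$, so
$$\operatorname{tr}\big(Z(S_2-S_1)\big)=\tfrac12\operatorname{tr}\big(X(YZ+ZY)\big)=\tfrac12\|X\|_2^2 .$$
Now (4) gives $\|X\|_2\le3C$.

In general, let $P$ be a finite-rank orthogonal projection. The compressions $PS_jP$ satisfy the hypotheses on the range of $P$, so
$$\|(PS_2P)^{1/2}-(PS_1P)^{1/2}\|_2\le3C.$$
Along the net of all such $P$, we have $(PS_jP)^{1/2}\to S_j^{1/2}$ strongly, by uniform polynomial approximation of the square root. The Hilbert–Schmidt norm is lower semicontinuous under strong limits, and the claim follows. ∎

**Proof of necessity in Theorem 1.** Suppose $\phi$ exists. Consider the normal states $\omega_1=\langle\Omega,\cdot\,\Omega\rangle$ and $\omega_2=\langle\Omega,\phi(\cdot)\Omega\rangle$ on $A(K_1)$.

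If $h_n\to0$ in $K$, then $W(h_n)\to1$ strongly. So $e^{-\|Qh_n\|^2/4}=\omega_2(W(h_n))\to1$, and $Q$ is bounded. By Lemma 3, it remains to prove (4).

For $v\in H$ and $t>0$, put
$$F_t(v)=t^{-2}\big(2-W(tv)-W(-tv)\big).$$
This is a bounded self-adjoint substitute for the square of the field operator. Expanding (1) to second order gives the norm limit
$$\lim_{t\to0}F_t(v)\Omega=\tfrac12\|v\|^2\,\Omega+\tfrac1{\sqrt2}\,v\otimes v .$$

Write a self-adjoint finite-rank operator on $E$ as $Z=\sum_n\zeta_n\,z_n(z_n,\cdot)$. Here the $\zeta_n$ are real and the $z_n=h_n+ik_n$ are orthonormal, with $h_n,k_n\in K$. Put
$$x_{j,t}=\sum_n\zeta_n\big(F_t(Q_jh_n)+F_t(Q_jk_n)\big).$$
Then $\phi(x_{1,t})=x_{2,t}$. As $t\to0$, we have $x_{j,t}\Omega\to\frac12m_j\Omega+\frac1{\sqrt2}\xi_j$, where
$$m_j=\sum_n\zeta_n\big(\|Q_jh_n\|^2+\|Q_jk_n\|^2\big),\qquad \xi_j=\sum_n\zeta_n\big((Q_jh_n)^{\otimes2}+(Q_jk_n)^{\otimes2}\big).$$
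Since $\xi_j\perp\Omega$, it follows that $\omega_j(x_{1,t})\to m_j/2$ and $\sigma_j(x_{1,t})\to\|\xi_j\|/\sqrt2$. By (F3) and Lemma 2,
$$|m_2-m_1|\le\sqrt2\,C_0\big(\|\xi_1\|+\|\xi_2\|\big).$$

The operator $D$ is the complexification of a symmetric operator on $K$. Therefore
$$m_2-m_1=\sum_n\zeta_n\big((h_n,Dh_n)+(k_n,Dk_n)\big)=\sum_n\zeta_n(z_n,Dz_n)=\operatorname{tr}(ZD).$$
The vector $\xi_j$ is the orthogonal projection onto symmetric tensors of
$$\sum_n\zeta_n\,Q_j\bar z_n\otimes Q_jz_n=(Q_j\otimes1)\sum_n\zeta_n\,\bar z_n\otimes Q_jz_n .$$
The $\bar z_n$ are orthonormal in $E$, so by (2),
$$\|\xi_j\|^2\le\|Q_j\|_{E\to H}^2\sum_n\zeta_n^2\|Q_jz_n\|^2=\|S_j\|\operatorname{tr}(ZS_jZ).$$
This proves (4), with a constant independent of $Z$. ∎

## 4. Sufficiency

**Lemma 4** (the constructive half of Shale's theorem). *Let $G$ be a bounded invertible real-linear operator on a complex Hilbert space $E$ that preserves $\operatorname{Im}(\cdot,\cdot)$. If $G-1$ is Hilbert–Schmidt, there is a unitary $U$ on $e^E$ with $UW(x)U^*=W(Gx)$ for all $x\in E$.*

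*Proof.* Let $G^\top$ be the real adjoint and $M=G^\top G$. Then $M$ is positive and invertible, and $M-1$ is Hilbert–Schmidt. The hypothesis gives $G^\top iG=i$. Invertibility then gives $GiG^\top=i$, so $MiM=i$. Thus multiplication by $i$ exchanges the eigenspaces of $M$ for $\lambda$ and $\lambda^{-1}$.

Choose a real orthonormal eigenbasis $(e_n)$ for the eigenvalues $\lambda_n>1$. The $ie_n$ form such a basis for the eigenvalues below $1$. So the $e_n$ are complex orthonormal and, writing $(e_n,x)=\alpha_n+i\beta_n$,
$$\|Gx\|^2=\|x\|^2+\sum_n\big((\lambda_n-1)\alpha_n^2+(\lambda_n^{-1}-1)\beta_n^2\big),\qquad\sum_n(\lambda_n-1)^2<\infty .$$

Let $g_\lambda(t)=(\pi\lambda)^{-1/4}e^{-t^2/(2\lambda)}$, so that $g_1$ is the vacuum of $e^{\mathbb C}$. Gaussian integration gives
$$\langle g_\lambda,W(\alpha+i\beta)g_\lambda\rangle=e^{-(\lambda\alpha^2+\lambda^{-1}\beta^2)/4},\qquad\langle g_1,g_\lambda\rangle=\Big(\frac{4\lambda}{(1+\lambda)^2}\Big)^{1/4}\ge1-(\lambda-1)^2 .$$
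Use (F2) to split off the modes $e_1,\dots,e_N$, and put $\Psi_N=g_{\lambda_1}\otimes\dots\otimes g_{\lambda_N}\otimes\Omega$. For $N'>N$,
$$\|\Psi_{N'}-\Psi_N\|^2=2-2\prod_{N<n\le N'}\langle g_1,g_{\lambda_n}\rangle\le2\sum_{n>N}(\lambda_n-1)^2 .$$
Let $\Psi$ be the limit of this sequence, or its last term if it is finite. Then
$$\langle\Psi,W(x)\Psi\rangle=e^{-\|Gx\|^2/4}=\langle\Omega,W(Gx)\Omega\rangle .$$
By the Weyl relations, $W(x)\Psi\mapsto W(Gx)\Omega$ preserves inner products. Both families are total by (F1), so this map extends to the required unitary. ∎

**Proof of sufficiency in Theorem 1.** Assume that $Q$ is bounded and $T_2-T_1$ is Hilbert–Schmidt. For $h\in K$ write
$$T_jh=a_jh+ib_jh,$$
where $a_j,b_j$ are bounded real-linear operators on $K$. Since $(h,a_jk)=\operatorname{Re}(h,T_jk)$, the operator $a_j$ is symmetric. It is invertible because
$$\|T_j\|\,(h,a_jh)=\|T_j\|\,(h,T_jh)\ge(h,S_jh)=\|Q_jh\|^2\ge c\|h\|^2\qquad(h\in K),$$
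where $c>0$ by the open mapping theorem.

Define real-linear maps $L_j:K\oplus K\to E$ by
$$L_j(h,k)=T_jh+i\,a_j^{-1}k .\tag{5}$$
They have three properties.

- **$L_j$ is boundedly invertible.** In real and imaginary parts it is the triangular matrix $\begin{pmatrix}a_j&0\\ b_j&a_j^{-1}\end{pmatrix}$.

- **$L_1$ and $L_2$ induce the same symplectic form.** By (2) and the symmetry of $a_j$,
$$\operatorname{Im}\big(L_j(h,k),L_j(h',k')\big)=\operatorname{Im}\langle Q_jh,Q_jh'\rangle+(h,k')-(k,h').$$
The right side does not depend on $j$.

- **$L_2-L_1$ is Hilbert–Schmidt.** An orthonormal basis of $K$ is also one of $E$, so $(T_2-T_1)|_K$ is Hilbert–Schmidt. Hence so are its real part $a_2-a_1$ and $a_2^{-1}-a_1^{-1}=a_2^{-1}(a_1-a_2)a_1^{-1}$.

Therefore
$$G=L_2L_1^{-1}=1+(L_2-L_1)L_1^{-1}$$
satisfies the hypotheses of Lemma 4. Taking $k=0$ in (5) gives $GT_1h=T_2h$ for $h\in K$.

Let $U$ implement $G$. By (3), conjugation by the unitary $\Gamma(V_2)^*\,U\,\Gamma(V_1)$ acts as
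$$W(h)\mapsto W(T_1h)\mapsto W(T_2h)\mapsto W(Qh)\qquad(h\in K_1).$$
It restricts to the required isomorphism $A(K_1)\to A(K_2)$. ∎

This completes the proof of Theorem 1.

## 5. Supplement: arbitrary real subspaces

The theorems of [AY] and [CCS] do not assume standardness. The same proof covers that generality after a small perturbation.

Let $K_j\subset H_j$ be any closed real subspaces and $Q:K_1\to K_2$ a symplectomorphism. Let $E$ be the abstract complexification of the real Hilbert space $K=K_1$. Let $Q_j:E\to H_j$ be the complex-linear extensions of the inclusion and of $Q$. When $Q$ is bounded, define $S_j$ by (2) and put $T_j=S_j^{1/2}$.

**Theorem 5** (Araki–Yamagami). *The map $W(h)\mapsto W(Qh)$ extends to an isomorphism $\phi:A(K_1)\to A(K_2)$ if and only if $Q$ is bounded and $T_2-T_1$ is Hilbert–Schmidt.*

*Proof of sufficiency.* Formula (3) now defines a unitary from $\overline{Q_jE}$ onto $\overline{T_jE}$. By (F2), enlarging the ambient one-particle space only tensors the Weyl operators with $1$. So $W(Q_jh)\mapsto W(T_jh)$ still extends to an isomorphism of the generated von Neumann algebras. The construction of $G$ and $U$ is unchanged.

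*Proof of necessity.* Boundedness of $Q$ follows as before. Suppose first that $K$ is separable. Choose an injective Hilbert–Schmidt operator $N$ on $K$, extend it to $E$, and put
$$\tilde Q_jx=Q_jx\oplus Nx\in H_j\oplus E,\qquad\tilde S_j=S_j+N^*N .$$
These operators satisfy (2), and $\phi\otimes\mathrm{id}$ sends $W(\tilde Q_1h)$ to $W(\tilde Q_2h)$ for $h\in K$. The map $\tilde Q_1$ is bounded below on $K$ and injective on $E$. So $\tilde Q_1K$ is closed and satisfies the hypothesis of (F3).

The argument of Section 3 now applies to $\tilde Q_j$ and $\tilde S_j$, and shows that $\tilde S_2^{1/2}-\tilde S_1^{1/2}$ is Hilbert–Schmidt. Each $\tilde S_j^{1/2}-S_j^{1/2}$ is also Hilbert–Schmidt, by Lemma 3 and the estimate
$$|\operatorname{tr}(ZN^*N)|\le\|N\|_2\|NZ\|_2\le\|N\|_2\,(\operatorname{tr}Z\tilde S_jZ)^{1/2}.$$
Hence $T_2-T_1$ is Hilbert–Schmidt.

For general $K$, suppose $T_2-T_1$ is not Hilbert–Schmidt. Choose an orthonormal sequence $(e_n)$ in $K$ with $\sum_n\|(T_2-T_1)e_n\|^2=\infty$. Let $K_0\subset K$ be the smallest closed subspace that contains this sequence and is invariant under $a_1,b_1,a_2,b_2$. Then $K_0$ is separable, and its complexification reduces $T_1$ and $T_2$. Restricting $\phi$ to $A(K_0)$ contradicts the separable case. ∎

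In [AY] the test-function space need not be complete. The two states are then given by real-linear maps $\kappa_j$ from that space into $H_j$. The boundedness argument of Section 3, applied to $\phi$ and $\phi^{-1}$, shows that quasi-equivalence forces the seminorms $\|\kappa_j(\cdot)\|$ to be equivalent. When they are equivalent, $\kappa_1v\mapsto\kappa_2v$ extends to a bounded symplectomorphism between the closures of the ranges. Strong continuity of $W$ then reduces the statement to Theorem 5.
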